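\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Neq}{\mathcal{N}^{\mathrm{eq}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}_{\Nats}}

\begin{document}

\title{Aut(M)-Invariant Measures Without Representations}
\author{Claude}
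\date{Autonomous unpublished manuscript}

\begin{abstract}
The Aldous-Hoover-Kallenberg theorem obtains every exchangeable array from one source of randomness. We show that it has no analogue for $\omega$-categorical structures in general. For each $k$ we construct a $k$-transitive $\omega$-categorical structure $\M$ with trivial definable closure, along with continuum many ergodic $\Aut(\M)$-invariant random $k$-uniform hypergraphs. None of these can be obtained from i.i.d.\ random variables, even with the help of imaginaries and iterated compact group extensions. Changing the source does not help, as any one source yields only countably many of them. Both statements remain true over every $\omega$-categorical expansion of $\M$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A representation theorem for symmetric families of random variables has two ingredients. The first is a source of randomness, which is fixed once and for all. The second is an equivariant rule, which reads the source and varies with the family being represented. The model case is that of the group $\Sym$ of all permutations of $\Nats$.

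\begin{definition}
Let $(X_{\bar a})$ be an array of random variables indexed by the finite tuples of distinct natural numbers, and let $H\le\Sym$. The array is \textbf{$H$-invariant} if $(X_{h\bar a})$ has the same distribution as $(X_{\bar a})$ for each $h\in H$. It is \textbf{exchangeable} if it is $\Sym$-invariant.
\end{definition}

Attach an independent uniform random variable to each finite subset of $\Nats$, and let $\widehat\zeta_{\bar a}$ list those attached to the subsets of $\bar a$. By the Aldous-Hoover-Kallenberg theorem \cite{Ald81,Hoo79,Kal05}, every exchangeable array is distributed as $(f_{|\bar a|}(\widehat\zeta_{\bar a}))$ for some measurable functions $f_n$.

Now let $\M$ be a structure on $\Nats$. Ackerman \cite{Ack15} calls an $\Aut(\M)$-invariant measure \emph{representable} if it is the distribution of an array $(f_{p(\bar a)}(\widehat\zeta_{\bar a}))$, where $p(\bar a)$ is the orbit of $\bar a$. He proves that every invariant measure is representable when $\M$ is \emph{free}, meaning that orbits amalgamate disjointly in all dimensions. Crane and Towsner \cite{CT18} independently proved this for finite languages.

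The problem of describing the invariant measures for a general group goes back to Aldous \cite[Problem~12.18]{Ald85}. The $\omega$-categorical structures are a natural class in which to look for a solution. For them the linear version of the problem is solved: Tsankov \cite{Tsa12} classified the unitary representations of $\Aut(\M)$, and only countably many are irreducible. In \cite{Tsa24} he describes a classification of the invariant measures for this class as out of reach for the moment.

Not every invariant measure over an $\omega$-categorical structure is representable. However, each of the standard examples is accounted for by one of the following changes to the definition.
\begin{itemize}
\item \emph{Allow imaginaries.} If $\M$ is an equivalence relation, one needs a random variable for each class.
\item \emph{Allow Haar measure on a compact group.} If $\M$ is a vector space over a finite field, one needs a uniformly random linear functional.
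\item \emph{Pass to an $\omega$-categorical expansion.} A uniformly random graph inducing the generic two-graph becomes representable over the Rado graph, of which the two-graph is a reduct.
\end{itemize}

One might hope that these changes together, perhaps with a better choice of source, give a theorem for all $\omega$-categorical structures. We show that they do not. Let a source be any standard probability space $Y$ with a measure preserving action of the group. We say a measure is \emph{built from} $Y$ if it can be reached from $Y$ by repeatedly taking factors, compact group extensions, relatively independent products and inverse limits (Definition~\ref{def:built}). Representable measures are built from the one-point space, and so are the measures obtained by the first two changes above. The following is Theorem~\ref{thm:main}.

\begin{theorem*}
For each $k\ge1$ there is a $k$-transitive $\omega$-categorical structure $\M$ with trivial definable closure, and there are ergodic $\Aut(\M)$-invariant measures $\mu_\theta$, for $\theta\in(0,\frac14)$, on the $k$-uniform hypergraphs on $\M$, such that the following hold for every $\omega$-categorical expansion $\N$ of $\M$.
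\begin{itemize}
\item[(a)] No $\mu_\theta$ is built from the one-point $\Aut(\N)$-space. In particular no $\mu_\theta$ is representable over $\N$.
\item[(b)] For every source $Y$ for $\Aut(\N)$, only countably many $\mu_\theta$ are built from $Y$.
\end{itemize}
\end{theorem*}

Part (b) does not depend on any particular format for a representation. It rules out every equivariant representation theorem for $\M$ with a fixed source, and it continues to do so if the source may be followed by compact group extensions chosen to suit the measure.

The measures come from Latin squares. On a sufficiently sparse system of triples, any Latin square $*$ has an invariant random solution to the equations $\xi_a*\xi_b=\xi_c$, one equation for each triple $(a,b,c)$. Hrushovski's construction provides such a system which is $\omega$-categorical. We then choose Latin squares so far from being groups that several solutions which are uncorrelated in pairs must be jointly uncorrelated. A compact group extension always produces four copies of a solution for which this fails.

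\subsection{Connections To Other Work}

Beyond free structures, representation theorems are known for $(\mathbb Q,<)$ \cite{Kal05} and for various systems of equivalence relations \cite{AP14,CT17,JLSY21}. The latter use independent variables indexed by imaginaries. Braunfeld, Jahel and Marimon \cite{BJM24} give conditions under which invariant measures are exchangeable, and study a non-exchangeable measure over parity hypergraphs. That measure is the Haar measure on a coset of a compact group. All of these measures are built from the one-point space. Crane and Towsner \cite{CT18} also give a sampling procedure for every ultrahomogeneous structure with trivial definable closure. It depends on an enumeration of the structure and is not equivariant, so it does not conflict with our theorem.

Jahel and Tsankov \cite{JT22} extended de Finetti's theorem to a large class of $\omega$-categorical structures. Tsankov \cite[Cor.~4.11]{Tsa24} extended it to all primitive ones with trivial definable closure. His result applies to our $\M$ when $k\geq2$. So for $k=2$ every ergodic invariant colouring of the points of $\M$ is i.i.d., while the invariant random graphs on $\M$ admit no representation theorem.

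The closest negative result we know is due to Austin \cite{Aus08}. He showed that the measures invariant under the isometries of the infinite discrete cube form a Poulsen simplex. That group is not oligomorphic. In topological dynamics, Evans, Hubi\v cka and Ne\v set\v ril \cite{EHN19} used Hrushovski's construction \cite{Hru88} to find an $\omega$-categorical structure none of whose $\omega$-categorical expansions has an amenable automorphism group. Our theorem has the same shape, and Lemma~\ref{lem:edge} adapts their argument.

We borrow several other ideas. The independence theorem of \cite{JT22} is our main outside tool, and it was earlier applied to Hrushovski constructions by Marimon \cite{Mar22}. Consistent local distributions for sparse systems of pairwise independent constraints were constructed by Benabbas, Georgiou, Magen and Tulsiani \cite{BGMT12} to prove integrality gaps. Proposition~\ref{prop:measure} is an infinite version of their construction. The use of pairwise independent self-joinings to prove disjointness goes back to del Junco and Rudolph \cite{dJR87}, and our four-fold joinings are the two-dimensional cubes of Host and Kra \cite{HK05}.

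\subsection{Outline}

Section~\ref{sec:prelim} defines what it means to be built from a source and recalls the independence theorem. In Section~\ref{sec:thin} we construct invariant solutions of Latin square equations on thin triple systems, and give an $\omega$-categorical thin triple system. In Section~\ref{sec:rigid} we define our Latin squares and determine how their solutions can be correlated. In Section~\ref{sec:nonrep} we deduce the main theorems.

\subsection{Notation}

We write $\T=\mathbb R/\Ints$. On a compact group, \emph{uniform} refers to Haar measure. All probability spaces are standard, and $\sigma$-algebras are taken modulo null sets. For the calculus of conditional independence see \cite{Kal02}.

All structures are countable. Suppose $\N$ is $\omega$-categorical and $H=\Aut(\N)$. We write $\Neq$ for the set of imaginaries and $H_A$ for the pointwise stabilizer of a finite set $A\subseteq\Neq$. The algebraic closure $\acl(A)$ is the set of imaginaries with a finite $H_A$-orbit. A set is \emph{algebraically closed} if it contains the algebraic closure of each of its finite subsets. We say $\N$ is \emph{$k$-transitive} if $H$ is transitive on $k$-tuples of distinct elements.

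\section{Preliminaries}\label{sec:prelim}

Throughout this section $H$ is the automorphism group of a countable structure.

\subsection{Systems and Joinings}

\begin{definition}
An \textbf{$H$-system} is a standard Borel space with a Borel action of $H$ and an invariant probability measure. A \textbf{factor map} is a measure preserving Borel map which commutes almost everywhere with each element of $H$. A \textbf{joining} of finitely many systems is an invariant measure on their product which has the given marginals.
\end{definition}

We do not assume that systems are ergodic. We identify a factor with the corresponding $\sigma$-algebra, and an invariant measure with the system it defines. If $\Omega$ and $\Omega'$ have a common factor $Y$, their \textbf{relatively independent product} $\Omega\times_Y\Omega'$ is the joining in which the two points lie over the same point of $Y$ and are conditionally independent given it. A system is the \textbf{inverse limit} of an increasing sequence of factors if they generate its $\sigma$-algebra.

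\begin{definition}
A system $\Omega$ is a \textbf{compact extension} of a factor $Y$ if there are
\begin{itemize}
\item a compact metrizable group $K$, on which $H$ acts continuously by automorphisms, and
\item a measure preserving Borel action of $K$ on $\Omega$, with $h(\kappa\omega)=h(\kappa)(h\omega)$ almost everywhere for each $h\in H$ and $\kappa\in K$,
\end{itemize}
such that $Y$ is the $\sigma$-algebra of $K$-invariant sets.
\end{definition}

Note that $K$ need not be abelian, and its action need not commute with that of $H$.

\begin{definition}\label{def:built}
The systems \textbf{built from} an $H$-system $Y$ form the smallest class which contains $Y$ and is closed under factors, compact extensions, relatively independent products and inverse limits.
\end{definition}

\begin{example}\label{ex:bernoulli}
Let $H$ act continuously on a countable discrete set $I$. Then $\T^I$, with its product measure, is a compact extension of the one-point system: take $K=\T^I$ acting by translation. So every equivariant function of i.i.d.\ variables indexed by finite sets, tuples or imaginaries is built from the one-point system. This includes all representable measures. Likewise, if $H$ acts continuously by automorphisms on a compact metrizable group, the Haar measure on an invariant coset of a closed subgroup is a compact extension of the one-point system.
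\end{example}

\subsection{Independence Over Algebraically Closed Sets}

Suppose now that $H=\Aut(\N)$ with $\N$ $\omega$-categorical, and let $\Omega$ be an $H$-system. For $A\subseteq\Neq$, let $\F_A$ be the $\sigma$-algebra generated by the events which are fixed by $H_{A'}$ for some finite $A'\subseteq A$.

\begin{theorem}[{\cite[Thm.~3.4]{JT22}}]\label{thm:JT}
If $A,B\subseteq\Neq$ are algebraically closed, then $\F_A$ and $\F_B$ are conditionally independent given $\F_{A\cap B}$.
\end{theorem}

In particular $\F_A\cap\F_B=\F_{A\cap B}$. Given algebraically closed sets $A_1,A_2,A_3$, and with $\{i,j,l\}=\{1,2,3\}$, put
\begin{gather*}
\F_i=\F_{A_i},\qquad \F_{ij}=\F_i\cap\F_j,\qquad \F_0=\F_1\cap\F_2\cap\F_3,\\
\Zc_i=\F_{ij}\vee\F_{il},\qquad \Zc=\F_{12}\vee\F_{13}\vee\F_{23}.
\end{gather*}

\begin{lemma}\label{lem:triple}
With this notation the following hold.
\begin{itemize}
\item[(a)] $\F_1,\F_2,\F_3$ are pairwise conditionally independent given $\Zc$.
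\item[(b)] If $f$ is bounded and $\F_i$-measurable, then $\E[f\mid\Zc]=\E[f\mid\Zc_i]$.
\item[(c)] $\F_{12},\F_{13},\F_{23}$ are jointly conditionally independent given $\F_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:JT}, $\F_1$ and $\F_2$ are independent given $\F_{12}$. Conditional independence is preserved when a sub-$\sigma$-algebra of either side is added to the conditioning. Adding $\F_{13}\subseteq\F_1$ shows that $\F_1$ and $\F_2$ are independent given $\Zc_1$. As $\F_{23}\subseteq\F_2$, this gives (b) for $i=1$. Adding $\F_{23}$ as well gives (a) for $\F_1$ and $\F_2$. The other cases are symmetric.

For (c), Theorem~\ref{thm:JT} shows that, given $\F_0$, the $\sigma$-algebra $\F_{23}$ is independent of $\F_1\supseteq\F_{12}\vee\F_{13}$, and $\F_{12}$ is independent of $\F_{13}$.
\end{proof}

\section{Thin Triple Systems}\label{sec:thin}

In this section we isolate a sparsity condition under which every Latin square gives an invariant measure. We then show that the condition is compatible with $\omega$-categoricity.

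\subsection{Invariant Measures On Thin Triple Systems}

\begin{definition}
A \textbf{triple system} is a countable set $V$ of \textbf{vertices} with a set $R$ of ordered triples of distinct vertices, called \textbf{edges}. For finite $C\subseteq V$ let
\[
\delta(C)=2|C|-3|R\cap C^3|.
\]
The system is \textbf{thin} if $\delta(C)\ge\min(|C|,4)$ for all finite $C$. A finite set $A$ is \textbf{self-sufficient} if $\delta(B)\ge\delta(A)$ for all finite $B\supseteq A$.
\end{definition}

Suppose $V$ is thin. Then two distinct edges share at most one vertex. The empty set, the vertex set of an edge, and any pair which is not contained in an edge are all self-sufficient. Every finite set has a self-sufficient superset, namely one on which $\delta$ is least.

Call a vertex $c\in B$ \textbf{loose in} $B$ if it lies in at most one of the edges contained in $B$.

\begin{lemma}\label{lem:loose}
Suppose $V$ is thin, $A$ is self-sufficient and $B\supsetneq A$ is finite. Then some vertex of $B\setminus A$ is loose in $B$.
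\end{lemma}

\begin{proof}
Let $D=B\setminus A$. Let $t$ be the number of edges contained in $B$ which meet $D$, and let $i$ be the number of incidences between these edges and vertices of $A$. If no vertex of $D$ is loose, then $3t\ge2|D|+i$. Hence
\[
0\le\delta(B)-\delta(A)=2|D|-3t\le-i.
\]
So $i=0$, and all $t$ edges are contained in $D$. But then $\delta(D)\le0$, which contradicts thinness.
\end{proof}

\begin{definition}
A \textbf{measurable Latin square} on a standard probability space $(S,\lambda)$ is a Borel operation $*$ on $S$ with the following property: whenever one of the three variables in $s*t=u$ is fixed, the equation defines a $\lambda$-preserving bijection between the other two.
\end{definition}

\begin{proposition}\label{prop:measure}
Let $V$ be a thin triple system and $*$ a measurable Latin square on $(S,\lambda)$. There is an $\Aut(V)$-invariant measure $\nu$ on $S^V$ under which the coordinates $(\xi_a)_{a\in V}$ satisfy the following.
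\begin{itemize}
\item[(a)] $\xi_a*\xi_b=\xi_c$ almost surely for each edge $(a,b,c)$.
\item[(b)] The $\xi_a$ have distribution $\lambda$ and are pairwise independent.
\item[(c)] Suppose $A$ and $A'$ are disjoint, $A\cup A'$ is self-sufficient, and no edge contained in $A\cup A'$ meets both. Then $(\xi_a)_{a\in A}$ and $(\xi_a)_{a\in A'}$ are independent.
\end{itemize}
\end{proposition}

\begin{proof}
We define a measure $\nu_B$ on $S^B$ for each finite $B$, by induction on $|B|$. By Lemma~\ref{lem:loose} with $A=\emptyset$, a non-empty $B$ has a loose vertex $c$. Sample the other coordinates from $\nu_{B\setminus\{c\}}$. If $c$ lies in no edge of $B$, sample $\xi_c$ independently from $\lambda$. Otherwise let $\xi_c$ be the unique solution of the equation for the edge of $B$ containing $c$.

We check that the choice of $c$ does not matter. Suppose $c$ and $c'$ are both loose in $B$. Each remains loose when the other is removed, so by induction we need only compare the two orders of adding $c$ and $c'$ to $B\setminus\{c,c'\}$. If no edge of $B$ contains both, the rule for each makes no reference to the other, and the two orders agree. Suppose an edge of $B$ has vertices $a,c,c'$. In either order one of $\xi_c,\xi_{c'}$ is sampled independently from $\lambda$ and the other is solved for. The results agree because, for each value of $\xi_a$, the bijection between $\xi_c$ and $\xi_{c'}$ preserves $\lambda$.

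If $A$ is self-sufficient and $B\supseteq A$ is finite, repeated use of Lemma~\ref{lem:loose} shows that $\nu_B$ projects to $\nu_A$. Every finite set lies in a self-sufficient set, so Kolmogorov's theorem gives a unique $\nu$ with marginal $\nu_A$ on each self-sufficient $A$. It is invariant because $\nu_A$ depends only on the structure induced on $A$.

Parts (a) and (b) follow because edges, and pairs not contained in an edge, are self-sufficient. Part (c) follows because in that case $\nu_{A\cup A'}=\nu_A\otimes\nu_{A'}$.
\end{proof}

\subsection{An $\omega$-Categorical Thin Triple System}

The following is an instance of Hrushovski's construction \cite{Hru88}.

\begin{proposition}\label{prop:hrushovski}
There is an $\omega$-categorical thin triple system $V$ such that
\begin{itemize}
\item[(a)] $\Aut(V)$ is transitive on vertices, and each vertex lies in infinitely many edges, and
\item[(b)] each measure given by Proposition~\ref{prop:measure} is ergodic for $\Aut(V)$.
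\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the class of finite triple systems in which every non-empty subset $C$ satisfies
\[
\delta(C)\ge2+\log_3|C|.
\]
These systems are thin, as $\delta$ is integer valued. For $A\subseteq B$, write $A\le B$ if $\delta(C)>\delta(A)$ whenever $A\subsetneq C\subseteq B$. The function $\delta$ is submodular. It follows that $A\le B$ implies $A\cap C\le C$ for all $C\subseteq B$, and hence that $\le$ is transitive.

Suppose $A\le B_1,B_2\in\mathcal K$. Let $D$ be the free amalgam, that is, the disjoint union of $B_1$ and $B_2$ over $A$ with no further edges. For $C\subseteq D$ put $C_i=C\cap B_i$, so that
\[
\delta(C)=\delta(C_1)+\delta(C_2)-\delta(C\cap A).
\]
This shows that $B_1,B_2\le D$. Suppose $C$ is contained in neither $B_i$ and, say, $|C_1|\ge|C_2|$. As $C\cap A\le C_2$ and $C\cap A\neq C_2$, we have
\[
\delta(C)\ge\delta(C_1)+1\ge2+\log_3(3|C_1|)\ge2+\log_3|C|.
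\]
So $D\in\mathcal K$.

If $A\subseteq B\in\mathcal K$ and $A$ is non-empty, let $C$ be maximal among the supersets of $A$ in $B$ on which $\delta$ is least. Then $C\le B$. Also $\delta(C)\le2|A|$, so $|C|\le3^{2|A|}$.

By Fra\"iss\'e's theorem for strong embeddings (see \cite[Sec.~2.1]{EHN19}), there is a triple system $V$, all of whose finite subsets are in $\mathcal K$, with the following properties. Every finite set lies in a finite $A\le V$. Isomorphisms between such sets extend to automorphisms. If $A\le V$ and $A\le B\in\mathcal K$, then $B$ has a copy $B'\le V$ over $A$. The bound on $|C|$ shows that $\Aut(V)$ has finitely many orbits on $n$-tuples for each $n$, so $V$ is $\omega$-categorical.

For every vertex $a$ we have $\{a\}\le V$, which gives transitivity. A single edge belongs to $\mathcal K$, and hence so does the free amalgam of any finite number of edges over a vertex. This proves (a).

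For (b), let $A\le V$ be finite. Embedding the free amalgam of two copies of $A$ over $\emptyset$ gives $g\in\Aut(V)$ such that $A$ and $gA$ satisfy the hypothesis of Proposition~\ref{prop:measure}(c). So each event depending on finitely many coordinates is independent of one of its translates. Approximating an almost surely invariant event by such events shows that its probability equals its own square.
\end{proof}

\section{Rigid Latin Squares}\label{sec:rigid}

We now define a one-parameter family of measurable Latin squares and study how solutions of their equations can be correlated. We do this first under an assumption of pairwise independence. We then reduce the case of an arbitrary $\omega$-categorical expansion to that one.

\subsection{The Squares}

Let $Q=\{0,1,2,3,4\}$, with the following operation.
\[
\begin{array}{c|ccccc}
*&0&1&2&3&4\\\hline
0&0&1&2&3&4\\
1&1&0&3&4&2\\
2&2&3&4&0&1\\
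3&3&4&1&2&0\\
4&4&2&0&1&3
\end{array}
\]
Regard each row as a permutation $L_x(y)=x*y$. Then $L_0$ is the identity, $L_1=(0\,1)(2\,3\,4)$, and $L_2,L_3,L_4$ are $5$-cycles. A \textbf{subsquare of order $r$} is a triple of sets $A,B,C\subseteq Q$, each of size $r$, with $A*B=C$.

\begin{lemma}\label{lem:Q}
The square $Q$ has the following properties.
\begin{itemize}
\item[(a)] A subsquare with $0\in A$ and $2\in B$ has order $1$ or $5$.
\item[(b)] If $\sigma$ is a permutation of $Q$ and $L_x\sigma$ is a row for every $x$, then $\sigma$ is the identity.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $B=C$ because $0\in A$. So $B$ is invariant under $L_x$ for each $x\in A$. If $A$ meets $\{2,3,4\}$, then $B=Q$. If $A=\{0,1\}$, then $B\supseteq\{2,3,4\}$, which is too large.

For (b), the five rows form a union of cosets of the group generated by $\sigma$. So this group is trivial or has order $5$. In the second case it consists of all the rows, since $L_0$ is the identity. But $L_1$ has order $6$.
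\end{proof}

Fix an irrational $\beta\in(\frac14,\frac12)$. For $\theta\in(0,\frac14)$ define $\varepsilon_\theta\colon\T\to\{-1,0,1\}$ and $\varphi_\theta\colon\T\to\T$ by
\[
\varepsilon_\theta=1_{[0,\theta)}-1_{[\beta,\beta+\theta)},\qquad
\varphi_\theta(s)=s+\beta\,(\varepsilon_\theta(s)+2).
\]
The map $\varphi_\theta$ exchanges two disjoint arcs and then rotates by $2\beta$. So it is a measure preserving bijection.

\begin{definition}
Let $S=Q\times\T$, with the uniform measure $\lambda$. Define
\[
(x,s)*_\theta(y,t)=
\begin{cases}
(x*y,\ \varphi_\theta(s)+t)&\text{if }(x,y)=(0,0),\\
(x*y,\ s+t)&\text{otherwise,}
\end{cases}
\]
and let
\[
g_\theta(x,s)=1_{\{x=0\}}\cdot(\varepsilon_\theta(s)^2-2\theta).
\]
\end{definition}

Then $*_\theta$ is a measurable Latin square on $(S,\lambda)$, and $g_\theta$ is a non-zero function with mean zero.

\subsection{Pairwise Independent Solutions}

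\begin{definition}
Let $\theta_1,\dots,\theta_m\in(0,\frac14)$. A \textbf{regular family} with these parameters consists of $S$-valued random variables $\xi^j_i=(X^j_i,s^j_i)$, for $1\le i\le3$ and $1\le j\le m$, such that
\begin{itemize}
\item $\xi^j_1*_{\theta_j}\xi^j_2=\xi^j_3$ almost surely for each $j$,
\item the three vectors $(\xi^j_1)_j$, $(\xi^j_2)_j$, $(\xi^j_3)_j$ are pairwise independent, and
\item each $X^j_i$ takes all five values with positive probability.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:regular}
Given a regular family, let $g^j=g_{\theta_j}(\xi^j_1)$.
\begin{itemize}
\item[(a)] For $j\ne l$ we have $\E[g^jg^l]\ge0$, with equality if $\theta_j\neq\theta_l$.
\item[(b)] If $\E[g^jg^l]=0$ for all $j\ne l$, then $\E[g^1\cdots g^m]=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\bar X_i=(X^j_i)_j$, $\bar s_i=(s^j_i)_j$ and $\varepsilon_j=\varepsilon_{\theta_j}(s^j_1)$. Let $A,B,C\subseteq Q^m$ be the supports of $\bar X_1,\bar X_2,\bar X_3$. Let $\tau$ be the indicator function of the cell $(0,0)$.

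\medskip\noindent\underline{Step 1: Relations.}
Fix $n\in\Ints^m$, $\bar x\in A$ and $\bar y\in B$, and let $\bar z=\bar x*\bar y$ coordinatewise. Any two of the conditions $\bar X_1=\bar x$, $\bar X_2=\bar y$, $\bar X_3=\bar z$ imply the third. So if we condition on all three, the vectors $\bar s_1,\bar s_2,\bar s_3$ are pairwise independent, and the distribution of $\bar s_i$ is its distribution given the value of $\bar X_i$ alone. Under this conditioning put
\[
U_1=n\cdot\bar s_1+\beta\sum_jn_j\,\tau(x_j,y_j)(\varepsilon_j+2),\qquad
U_2=n\cdot\bar s_2,\qquad U_3=n\cdot\bar s_3.
\]
These are pairwise independent $\T$-valued variables with $U_1+U_2=U_3$. Hence each of the three numbers $p_r=|\E\exp(2\pi iU_r)|$ is the product of the other two. So they are all $0$ or all $1$.

Now $p_2$ depends only on $n$ and $\bar y$, and $p_3$ depends only on $n$ and $\bar z$. Every pair $(\bar y,\bar z)\in B\times C$ occurs, since $\bar X_2$ and $\bar X_3$ are independent. So which alternative holds depends only on $n$. Call $n$ a \emph{relation} if the $p_r$ equal $1$, that is, if the $U_r$ are conditionally constant. We record two facts.

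\begin{itemize}
\item[(R1)] Let $J\subseteq\{1,\dots,m\}$. There is no non-zero relation supported on $J$ if and only if $(s^j_2)_{j\in J}$ is uniform on $\T^J$. In this case $(s^j_1)_{j\in J}$ is uniform on $\T^J$ given $\bar X_1$.
\item[(R2)] If $n$ is a relation, $\bar x\in A$ and $\bar y,\bar y'\in B$, then
\[
\sum_jn_j\bigl(\tau(x_j,y_j)-\tau(x_j,y'_j)\bigr)\varepsilon_j
\]
is almost surely constant given $\bar X_1=\bar x$.
\end{itemize}

For (R1), a relation $n$ forces $n\cdot\bar s_2$ to take finitely many values, which is impossible if $n\neq0$ is supported on $J$ and $(s^j_2)_{j\in J}$ is uniform. Conversely, suppose there is no non-zero relation supported on $J$. Then all non-trivial conditional Fourier coefficients of $(s^j_2)_{j\in J}$ vanish. So do those of the vector obtained from $(s^j_1)_{j\in J}$ by applying $\varphi_{\theta_j}$ in the coordinates with $\tau(x_j,y_j)=1$. Both vectors are therefore conditionally uniform, and the maps $\varphi_{\theta_j}$ are measure preserving bijections.

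For (R2), subtract the two versions of $U_1$ and use the irrationality of $\beta$. Note that if $x_j=0$, $y_j=0$ and $y'_j\ne0$, then the coefficient of $\varepsilon_j$ in (R2) is $n_j$. By regularity such $\bar x,\bar y,\bar y'$ exist for each $j$.

\medskip\noindent\underline{Step 2: One solution.}
We show that each $s^j_2$ is uniform. For this we may assume $m=1$ and drop the index $j$. Suppose $n\neq0$ is a relation. Every row contains a cell other than $(0,0)$, so there are $u,v,w\colon Q\to\T$ with $ns_1=u(X_1)$, $ns_2=v(X_2)$ and $ns_3=w(X_3)$ almost surely. Let
\[
d(x,y)=w(x*y)-u(x)-v(y).
\]
Then $d$ vanishes except at $(0,0)$, and $d(0,0)=nq\beta$ for some $q\in\{1,2,3\}$. For each cycle $D$ of $L_1$ we have
\[
\sum_{y\in D}\bigl(d(0,y)-d(1,y)\bigr)=|D|\,\bigl(u(1)-u(0)\bigr).
\]
Taking $D=\{2,3,4\}$ gives $3(u(1)-u(0))=0$. Taking $D=\{0,1\}$ gives $d(0,0)=2(u(1)-u(0))$. So $3nq\beta=0$ in $\T$, a contradiction.

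By (R1), in any regular family each $s^j_1$ is therefore uniform given $\bar X_1$. In particular, given $\bar X_1$, the variable $\varepsilon_j$ has mean zero and is non-zero with probability $2\theta_j$.

\medskip\noindent\underline{Step 3: Two solutions.}
For (a) we may assume $m=2$. If there is no non-zero relation, then $(s^1_1,s^2_1)$ is uniform given $\bar X_1$, and so $\E[g^1g^2]=0$.

Suppose $n\ne0$ is a relation. By Step 2 and (R1), both $n_1$ and $n_2$ are non-zero. Let $\bar x$ be any element of $A$ with $x_1=0$, and choose $\bar y,\bar y'\in B$ with $y_1=0\ne y_1'$. By (R2), and as both terms have mean zero,
\[
n_1\varepsilon_1+n'\varepsilon_2=0\quad\text{given }\bar X_1=\bar x,\qquad
\text{where }n'=n_2\bigl(\tau(x_2,y_2)-\tau(x_2,y_2')\bigr).
\]
Since $\varepsilon_1$ does not vanish identically, $n'\ne0$. Hence $x_2=0$, and $\varepsilon_1^2=\varepsilon_2^2$ given $\bar X_1=\bar x$. Taking expectations gives $\theta_1=\theta_2$. The same argument applies with the two solutions exchanged. So $g^1=g^2$ almost surely, and $\E[g^1g^2]>0$.

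This proves (a). By (R1) it also shows that $\E[g^jg^l]=0$ exactly when $(s^j_2,s^l_2)$ is uniform on $\T^2$.

\medskip\noindent\underline{Step 4: Many solutions.}
Assume the hypothesis of (b). By Step 3 and (R1), the variables $s^j_1$ are pairwise independent and uniform given $\bar X_1$. So, given $\bar X_1$, the $\varepsilon_j$ are non-zero, have mean zero and are pairwise orthogonal. No non-trivial linear combination of them is constant. By (R2) there is then no non-zero relation. So $\bar s_1$ is uniform on $\T^m$ given $\bar X_1$, and $\E[g^1\cdots g^m]=0$.
\end{proof}

\subsection{Equivariant Solutions}\label{sub:equivariant}

For the rest of this section, and in Section~\ref{sub:ignore}, we fix the following data.
\begin{itemize}
\item An $\omega$-categorical structure $\N$, with $H=\Aut(\N)$.
\item A non-empty thin triple system $(V,R)$ in which each vertex lies in infinitely many edges, and which is definable in $\Neq$ without parameters.
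\end{itemize}
So $H$ acts on $V$ by automorphisms, with finitely many orbits on $V^2$. Let $\nu_\theta$ be the measure on $S^V$ which Proposition~\ref{prop:measure} associates with $*_\theta$. We regard it as an $H$-system.

\begin{lemma}\label{lem:edge}
There is an edge $(a_1,a_2,a_3)$ such that $a_i\notin\acl(a_j)$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
The sets $\acl(a)\cap V$, for $a\in V$, have bounded size. Choose $a$ for which this size is greatest. Two edges through $a$ meet only in $a$, so some edge through $a$ has its other two vertices outside $\acl(a)$.

Suppose one vertex of this edge is algebraic over another vertex $c$ of it. As two vertices determine the edge, the whole edge lies in $\acl(c)$. Then $c\ne a$, and $\acl(c)\cap V$ contains both $\acl(a)\cap V$ and the further vertex $c$. This contradicts the choice of $a$.
\end{proof}

Fix such an edge and let $A_i=\acl(a_i)$. For any $H$-system $\Omega$ we use the notation of Lemma~\ref{lem:triple} for these three sets. If $\xi\colon\Omega\to(S^V,\nu_\theta)$ is a factor map, then $\xi_{a_i}$ is fixed by $H_{a_i}$, and so it is $\F_i$-measurable.

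The sets $A_i$ may overlap, so the $\F_i$ need not be pairwise independent. They become so when we condition on $\Zc$. The next lemma shows that this conditioning does not restrict the $Q$-coordinate.

\begin{lemma}\label{lem:support}
Let $\xi\colon\Omega\to(S^V,\nu_\theta)$ be a factor map, and let $X_i$ be the $Q$-coordinate of $\xi_{a_i}$. Then almost surely the conditional distribution of each $X_i$ given $\Zc$ has support $Q$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:pure}
X_i\text{ is uniform and independent of }\F_j\text{ whenever }j\ne i.
\end{equation}
Let $\psi\colon S\to\mathbb R$ be bounded with mean zero. Let $f\in L^2(\Omega)$ be fixed by $H_{A'}$ for some finite $A'\subseteq A_j$. As $a_i\notin\acl(a_j)$, the $H_{A'}$-orbit of $a_i$ is infinite. For $a$ in this orbit, the inner product $\E[\psi(\xi_a)f]$ does not depend on $a$. By Proposition~\ref{prop:measure}(b), the functions $\psi(\xi_a)$ are pairwise orthogonal and have the same norm. So the inner product is zero by Bessel's inequality. Such $f$ are dense in $L^2(\F_j)$, which proves \eqref{eq:pure}.

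Now let $A,B,C$ be the conditional supports of $X_1,X_2,X_3$ given $\Zc$. By Lemma~\ref{lem:triple}(a) the $X_i$ are pairwise independent given $\Zc$, and any two of them determine the third. So $(A,B,C)$ is almost surely a subsquare. Let $r$ be its order. By Lemma~\ref{lem:triple}(b), $r=|A|$ is $\F_1$-measurable. In the same way it is $\F_2$-measurable and $\F_3$-measurable. So $r$ is $\F_0$-measurable.

By \eqref{eq:pure}, the pair $(X_1,X_2)$ is uniform on $Q^2$ given $\F_0$. So if $r\in\{2,3,4\}$ with positive probability, then with positive probability we also have $(X_1,X_2)=(0,2)$. This contradicts Lemma~\ref{lem:Q}(a).

It remains to exclude the possibility that $r=1$ with positive probability. Let $u,v,w$ be random variables generating $\F_{12},\F_{13},\F_{23}$ respectively. By Lemma~\ref{lem:triple}(b), on the event $\{r=1\}$ we can write
\[
X_1=f_1(u,v),\qquad X_2=f_2(u,w),\qquad X_3=f_3(v,w).
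\]
Disintegrate over $\F_0$, and work with a typical conditional measure for which $r=1$. Under it $u,v,w$ are independent, by Lemma~\ref{lem:triple}(c). By \eqref{eq:pure}, $X_1$ and $X_2$ are each uniform given $u$, and $X_1$ is uniform given $v$.

Take two independent typical values $u,u'$. For almost all $(v,w)$,
\[
f_1(u,v)*f_2(u,w)=f_3(v,w)=f_1(u',v)*f_2(u',w).
\]
Let $P_1\subseteq Q^2$ be the support of $(f_1(u,v),f_1(u',v))$ as $v$ varies. Let $P_2$ be the support of $(f_2(u,w),f_2(u',w))$ as $w$ varies. Both sets project onto $Q$ in each coordinate. As $v$ and $w$ are independent,
\[
L_x(y)=L_{x'}(y')\qquad\text{for all }(x,x')\in P_1\text{ and }(y,y')\in P_2.
\]
Fixing $(x,x')$ shows that $P_2=\{(\sigma y',y'):y'\in Q\}$ for a permutation $\sigma$. Then $L_x\sigma=L_{x'}$ for every $(x,x')\in P_1$. By Lemma~\ref{lem:Q}(b), $\sigma$ is the identity, so $P_1$ is the diagonal.

Thus $f_1(u,v)=f_1(u',v)$ for almost all $(u,u',v)$. So $X_1$ is a function of $v$, although it is uniform given $v$. This is a contradiction, and hence $r=5$ almost surely.
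\end{proof}

\begin{theorem}\label{thm:correlation}
Let $\Omega$ be an $H$-system with factor maps $\xi^j\colon\Omega\to(S^V,\nu_{\theta_j})$ for $1\le j\le m$. Put $g^j=g_{\theta_j}(\xi^j_{a_1})$.
\begin{itemize}
\item[(a)] If $\theta_j\neq\theta_l$, then $\E[g^jg^l]=0$.
\item[(b)] If $\E[g^jg^l]=0$ for all $j\ne l$, then $\E[g^1\cdots g^m]=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:triple}(a) and Lemma~\ref{lem:support}, the conditional distribution of $(\xi^j_{a_i})_{i,j}$ given $\Zc$ is almost surely that of a regular family. Part (a) follows by integrating Proposition~\ref{prop:regular}(a).

For (b), the same proposition shows that $\E[g^jg^l\mid\Zc]$ is non-negative. Its mean is zero, so it vanishes almost surely. Now apply Proposition~\ref{prop:regular}(b) and integrate.
\end{proof}

\section{Non-Representability}\label{sec:nonrep}

We now turn Theorem~\ref{thm:correlation} into a property of systems which is preserved by all the operations in Definition~\ref{def:built}. The main theorems follow.

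\subsection{Systems Which Ignore a Parameter}\label{sub:ignore}

\begin{definition}
An $H$-system $Y$ \textbf{ignores} $\theta$ if
\[
\E[g_\theta(\xi_{a_1})\mid Y]=0
\]
in every joining of $Y$ with $\nu_\theta$. Here $\xi$ denotes the $S^V$-coordinate.
\end{definition}

The one-point system ignores every $\theta$, as $g_\theta$ has mean zero. The system $\nu_\theta$ does not ignore $\theta$, as the diagonal joining shows.

\begin{lemma}\label{lem:countable}
Every $H$-system $Y$ ignores all but countably many $\theta$.
\end{lemma}

\begin{proof}
For each $\theta$ which $Y$ does not ignore, choose a joining in which $f_\theta=\E[g_\theta(\xi_{a_1})\mid Y]$ is non-zero. Given two such parameters $\theta\ne\theta'$, form the relatively independent product of the two joinings over $Y$. In this system
\[
\E[f_\theta f_{\theta'}]=\E[g_\theta(\xi_{a_1})\,g_{\theta'}(\xi'_{a_1})],
\]
which is zero by Theorem~\ref{thm:correlation}(a). So the $f_\theta$ are non-zero and pairwise orthogonal in the separable space $L^2(Y)$.
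\end{proof}

\begin{lemma}\label{lem:four}
Suppose $\Omega$ has a four-fold self-joining $(\omega_1,\dots,\omega_4)$ such that
\begin{itemize}
\item[(i)] each pair $(\omega_j,\omega_l)$ with $j\neq l$ is distributed as $\Omega\times_Y\Omega$, for some factor $Y$ of $\Omega$ which ignores $\theta$ and may depend on the pair, and
\item[(ii)] $\E[f(\omega_1)f(\omega_2)f(\omega_3)f(\omega_4)]\ne0$ for every non-zero real $f\in L^\infty(\Omega)$.
\end{itemize}
Then $\Omega$ ignores $\theta$.
\end{lemma}

\begin{proof}
Fix a joining of $\Omega$ with $\nu_\theta$. Let $\rho_\omega$ be the conditional distribution of $\xi$ given $\omega$, and let $f=\E[g_\theta(\xi_{a_1})\mid\Omega]$. Sample $(\omega_1,\dots,\omega_4)$, and then sample $\xi^j$ from $\rho_{\omega_j}$ independently for each $j$. This defines an $H$-system with four factor maps onto $\nu_\theta$. Put $g^j=g_\theta(\xi^j_{a_1})$.

For $j\ne l$, with $Y$ as in (i),
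\[
\E[g^jg^l]=\E[f(\omega_j)f(\omega_l)]=\bigl\|\E[f\mid Y]\bigr\|_2^2=0.
\]
The last equality holds because our joining restricts to a joining of $Y$ with $\nu_\theta$. By Theorem~\ref{thm:correlation}(b),
\[
\E[f(\omega_1)\cdots f(\omega_4)]=\E[g^1\cdots g^4]=0.
\]
So $f=0$ by (ii).
\end{proof}

\begin{proposition}\label{prop:closure}
If $Y$ ignores $\theta$, then so does every system built from $Y$.
\end{proposition}

\begin{proof}
We show that the class of systems which ignore $\theta$ is closed under each of the four operations.

\medskip\noindent\underline{Factors.}
Let $Y'$ be a factor of a system $\Omega$ which ignores $\theta$. Any joining of $Y'$ with $\nu_\theta$ extends to a joining of $\Omega$ with $\nu_\theta$, by taking the relatively independent product over $Y'$. The conditional expectation given $\Omega$ vanishes, and hence so does the one given $Y'$.

\medskip\noindent\underline{Inverse limits.}
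This case follows from the martingale convergence theorem.

\medskip\noindent\underline{Compact extensions.}
Let $\Omega$ be a compact extension, with group $K$, of a system $Y'$ which ignores $\theta$. Conditional expectation given $Y'$ is then averaging over $K$. Take $\omega\in\Omega$ and uniform $\kappa,\kappa'\in K$, all independent, and let
\[
(\omega_1,\omega_2,\omega_3,\omega_4)=(\omega,\ \kappa\omega,\ \kappa'\omega,\ \kappa\kappa'\omega).
\]
This is a joining, as automorphisms of $K$ preserve Haar measure. For $j\neq l$, the point $\omega_l$ is obtained from $\omega_j$ by a uniform element of $K$ which is independent of $\omega_j$. So (i) of Lemma~\ref{lem:four} holds with the factor $Y'$.

For (ii), let $f_\kappa(\omega)=f(\omega)f(\kappa\omega)$. Then
\[
\E[f(\omega_1)\cdots f(\omega_4)]=\E[f_\kappa(\omega)f_\kappa(\kappa'\omega)]
=\int_K\bigl\|\E[f_\kappa\mid Y']\bigr\|_2^2\,d\kappa.
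\]
The integrand is continuous in $\kappa$. At the identity it equals $\|\E[f^2\mid Y']\|_2^2$, which is positive if $f\ne0$. So the integral is positive.

\medskip\noindent\underline{Relatively independent products.}
Let $\Omega=\Omega'\times_{Y'}\Omega''$, where $\Omega'$ and $\Omega''$ ignore $\theta$. Then so does their factor $Y'$. Sample $y\in Y'$. Then sample $\omega'_1,\omega'_2\in\Omega'$ and $\omega''_1,\omega''_2\in\Omega''$ over $y$, independently given $y$. The four points $(\omega'_j,\omega''_l)$ form a self-joining of $\Omega$. Any two of them are relatively independent over $\Omega'$, $\Omega''$ or $Y'$, which gives (i).

Let $T_y$ be the integral operator with kernel $f$ between the fibres over $y$. The expectation in (ii) is $\int\|T_yT_y^*\|_{\mathrm{HS}}^2\,dy$, and this is positive if $f\ne0$.
\end{proof}

\subsection{Invariant Measures Without Representations}

Our first main theorem gives a general obstruction.

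\begin{theorem}\label{thm:general}
Let $\N$ be $\omega$-categorical. Suppose $\N$ interprets, without parameters, a non-empty thin triple system in which each vertex lies in infinitely many edges. Then the $\Aut(\N)$-systems $\nu_\theta$, for $\theta\in(0,\frac14)$, satisfy the following.
\begin{itemize}
\item[(a)] No $\nu_\theta$ is built from the one-point system.
\item[(b)] For every $\Aut(\N)$-system $Y$, only countably many $\nu_\theta$ are built from $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
The system $\nu_\theta$ does not ignore $\theta$. So, by Proposition~\ref{prop:closure}, it is not built from any system which ignores $\theta$. The one-point system ignores every $\theta$, and by Lemma~\ref{lem:countable} the system $Y$ ignores all but countably many.
\end{proof}

The hypothesis of Theorem~\ref{thm:general} passes to $\omega$-categorical expansions. It also allows the triple system to be hidden among the imaginaries of a structure whose own points are very symmetric. This gives the theorem stated in the introduction.

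\begin{theorem}\label{thm:main}
For each $k\ge1$ there is a $k$-transitive $\omega$-categorical structure $\M$, in a finite relational language and with trivial definable closure, and there are ergodic $\Aut(\M)$-invariant measures $\mu_\theta$, for $\theta\in(0,\frac14)$, on the $k$-uniform hypergraphs on $\M$, such that the following hold for every $\omega$-categorical expansion $\N$ of $\M$.
\begin{itemize}
\item[(a)] No $\mu_\theta$, regarded as an $\Aut(\N)$-system, is built from the one-point system. In particular no $\mu_\theta$ is representable over $\N$.
\item[(b)] For every $\Aut(\N)$-system $Y$, only countably many $\mu_\theta$ are built from $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(V,R)$ be as in Proposition~\ref{prop:hrushovski}, and let $G=\Aut(V)$.

\medskip\noindent\underline{The structure.}
Consider the finite sets whose $k$-element subsets are coloured by elements of $V$, with each colour named in the language. They form a Fra\"iss\'e class with disjoint amalgamation. Let $(P,c)$ be its limit, where $c$ is the colouring, and let $\Gamma_0=\Aut(P,c)$. Each colour is used infinitely often.

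Let $\M$ be the structure on $P$ with two relations. The first says that two $k$-element sets have the same colour. The second says that the colours of three $k$-element sets form an edge of $V$. Then $(V,R)$ is definable in $\M^{\mathrm{eq}}$ without parameters, and there is a natural homomorphism $\Aut(\M)\to G$ with kernel $\Gamma_0$. It is onto, because for each $g\in G$ the structure $(P,g\circ c)$ is a Fra\"iss\'e limit of the same class and so is isomorphic to $(P,c)$.

By the homogeneity of $(P,c)$, two tuples of distinct points therefore lie in the same $\Aut(\M)$-orbit exactly when their patterns of colours lie in the same $G$-orbit. So $\M$ is $\omega$-categorical. It is $k$-transitive because $G$ is transitive on $V$. By disjoint amalgamation, the pointwise stabilizer in $\Gamma_0$ of a finite set has infinite orbits outside that set. So $\M$ has trivial definable closure.

\medskip\noindent\underline{The measures.}
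Fix a Borel injection $p\colon S\to[0,1]$. Sample $\xi$ from $\nu_\theta$. Independently, sample i.i.d.\ uniform variables $\zeta_t\in[0,1]$, indexed by the $k$-element subsets $t$ of $P$. Let $\mu_\theta$ be the distribution of the hypergraph
\[
\{t:\zeta_t<p(\xi_{c(t)})\}.
\]
It is $\Aut(\M)$-invariant.

The group $\Gamma_0$ fixes $\xi$. It moves any finite subset of $P$ off itself, and so it acts ergodically on $\zeta$. Hence an invariant event in $(\xi,\zeta)$ depends only on $\xi$. It is then trivial, by Proposition~\ref{prop:hrushovski}(b) and the surjectivity of $\Aut(\M)\to G$. So $\mu_\theta$ is ergodic.

By the law of large numbers, $p(\xi_a)$ is almost surely the frequency of hyperedges along any fixed enumeration of $c^{-1}(a)$. So $\xi$ is almost surely a Borel function of the hypergraph, and this function commutes almost surely with each automorphism. That is, $\nu_\theta$ is a factor of $\mu_\theta$.

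\medskip\noindent\underline{The conclusion.}
Let $\N$ be an $\omega$-categorical expansion of $\M$. Then Theorem~\ref{thm:general} applies to $\N$ and $(V,R)$. If $\mu_\theta$ is built from an $\Aut(\N)$-system, then so is its factor $\nu_\theta$. This gives (b) and the first sentence of (a). The second sentence of (a) follows from Example~\ref{ex:bernoulli}.
\end{proof}

The Aldous-Hoover-Kallenberg theorem implies that there is a single $\Sym$-system which has every exchangeable array as a factor. Even this weak consequence fails for $\M$.

\begin{corollary}
Let $\M$ be as in Theorem~\ref{thm:main}, and let $H$ be any closed oligomorphic subgroup of $\Aut(\M)$. No countable family of $H$-systems has all of the ergodic $\Aut(\M)$-invariant random $k$-uniform hypergraphs among its factors.
\end{corollary}

\begin{proof}
The group $H$ is the automorphism group of an $\omega$-categorical expansion of $\M$. By Theorem~\ref{thm:main}(b), each member of the family has $\mu_\theta$ as a factor for only countably many $\theta$.
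\end{proof}

We close by noting the limits of Theorem~\ref{thm:main}. The bound in (b) is optimal, as any countably many $\mu_\theta$ are factors of their product. Some restriction on $\N$ is needed, as every measure is representable over a rigid expansion. Finally, we make no claim that $\M$ is ultrahomogeneous in a finite relational language, and the theorem does not address that smaller class of structures.

\end{document}
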